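\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wg}{\widetilde g}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hd}[1]{\par\smallskip\noindent\textbf{#1}}
\begin{document}

\title[Observability of waves in a periodic medium with a cavity]{Uniform observability of waves in a periodic medium with a cavity: the critical exponent for the Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cO\subset\R^d$ be a smooth bounded domain with a strictly convex cavity. We study the wave equation $\partial_t^2u=\operatorname{div}g(x/\e)\nabla u$ in $\cO$, with a periodic matrix $g$ and the Neumann condition. The solution is observed near the outer boundary. The observability inequality is proved to be uniform in $\e$ for data spanned by the eigenfunctions with eigenvalues up to $\delta\e^{-3/2}$. For $d\ge3$ and an open dense set of smooth even matrices $g$, the exponent $3/2$ cannot be increased, however long the observation time. In particular, the range $\delta\e^{-2}$, known for the Dirichlet problem with oscillating density, does not extend to this setting.
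\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with observation and control of waves in media with a fine periodic structure. For general background we refer to [L] and [BLR] on controllability, and to [Sh] on homogenization.

\hd{0.1. The problem of uniform observability.}
Let $\cA_\e=-\operatorname{div}g(x/\e)\nabla$ be a selfadjoint operator with periodic coefficients in a bounded domain $\cO$. Solutions of
$$
\partial_t^2u+\cA_\e u=0 \eqno(0.1)
$$
conserve the energy $\cE[u]=\|\partial_tu\|^2_{L_2(\cO)}+\|\cA_\e^{1/2}u\|^2_{L_2(\cO)}$. Exact controllability from a set $\omega\subset\cO$ is dual to the observability inequality
$$
\cE[u]\le C\int_0^T\|\partial_tu(t)\|^2_{L_2(\omega)}\,dt. \eqno(0.2)
$$
The question whether inequalities of this kind are uniform as $\e\to0$ goes back to J.-L.~Lions [L]. In general they are not [ABR], because waves of length comparable to $\e$ interact with the structure. One therefore restricts the data to the span $\mathfrak H_\e(\Lambda)$ of the eigenfunctions of $\cA_\e$ with eigenvalues not exceeding $\Lambda$. The problem is to find how fast $\Lambda=\Lambda(\e)$ may grow.

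\hd{0.2. Results for the Dirichlet condition.}
For a string with oscillating density, the optimal order is $\Lambda\sim\e^{-2}$; see C.~Castro and E.~Zuazua [C, CZ]. G.~Lebeau [Le] reached the same order in any dimension, for a smooth oscillating density, under the geometric control condition. Matrix coefficients with observation on the boundary were treated by F.~Lin and Z.~Shen [LiSh], for $\Lambda$ equal to a negative power of $\e$. In that problem the exponent was recently raised to $1$ by J.~Geng, S.~Wang and W.~Wang [GWW], and to $4/3$ by Z.~Huang and J.~Zhuge [HZ].

We know of no corresponding result, for $d\ge2$, when the unobserved part of the boundary carries the Neumann condition.

\hd{0.3. Main results.}
We consider the Neumann problem in the basic nontrapping geometry: $\cO$ has one strictly convex cavity, and $\omega$ is a neighborhood of the outer boundary. We prove that (0.2) \textit{is uniform for}
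$$
\Lambda=\delta\e^{-3/2}. \eqno(0.3)
$$
For $d\ge3$ and a generic smooth even matrix $g$, we prove that \textit{uniformity fails for} $\Lambda=\e^{-\alpha}$, \textit{for every} $\alpha>3/2$ \textit{and every} $T$. Thus observability breaks down at wavelengths near $\e^{3/4}$, which are much longer than the period.

The exponent has a simple heuristic explanation. At frequency $k$, the boundary layer acts as an attractive Robin condition of strength $\e k^2$. It binds a surface wave of depth $(\e k^2)^{-1}$. Such a wave can follow the curved wall of the cavity if its depth is less than the diffraction scale $k^{-2/3}$, that is, if $k\gg\e^{-3/4}$. Surface waves on flat boundaries of periodic media are well known in acoustics; see, e.g., [KuS].

We do not prove sharpness for $d=2$, and we do not decide what happens between (0.3) and the powers $\e^{-\alpha}$, $\alpha>3/2$. The boundary observation problem of [LiSh, GWW, HZ] is a different one and is not treated here.

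\hd{0.4. The method.}
The positive result follows from a resolvent estimate, by the standard reduction of [BuZ, M]. We use a Morawetz type multiplier (cf. [MRS]) which vanishes on the cavity and grows on the scale $k^{-2/3}$. Its derivatives are replaced by differences along the periods, which commute with the differential expression. Such differences were used in Rellich estimates in [KSh]. To evaluate the resulting identity we need the homogenization error in $L_2$ with its sharp order. This comes from the duality argument of T.~A.~Suslina [Su1], in which two boundary layer errors of half order are multiplied.

The negative result is obtained by constructing wave packets, in the spirit of [R], which travel along a geodesic of the wall. We choose the geodesic so that all the normals along it satisfy one Diophantine condition. The half-space boundary layers of [GM, ShZ] are then available to all orders.

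\hd{0.5. Plan.}
The assumptions and the two theorems are stated in \S1. Auxiliary material is collected in \S2. The theorems are proved in \S3 and \S4.

\hd{0.6. Notation.}
The product $\xi\cdot\zeta=\sum\xi_j\zeta_j$ is bilinear, and $\mathbf D=-i\nabla$. Unless otherwise indicated, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L_2(\cO)$, and integrals are taken over $\cO$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the coefficients and the geometry.

\section*{\S 1. Setting of the problem. Main results}

\hd{1.1. The domain and the operator.}
Let $\cO_0\subset\R^d$, $d\ge2$, be a bounded connected domain of class $C^\infty$. Let $K\subset\cO_0$ be a compact convex body whose boundary $\Sigma$ is smooth and has positive principal curvatures. We put
$$
\cO=\cO_0\setminus K,\qquad r(x)=\operatorname{dist}(x,K),\qquad n=\nabla r.
$$
The function $r$ is smooth in $\overline\cO$, and there
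$$
(\nabla^2r)\,\xi\cdot\overline\xi\ge c\,(|\xi|^2-|n\cdot\xi|^2),\qquad \xi\in\mathbb C^d,\quad c>0. \eqno(1.1)
$$
We fix an open set $\omega\subset\cO$ which contains all points of $\cO$ sufficiently close to $\partial\cO_0$ and satisfies $\overline\omega\cap K=\emptyset$.

Let $\Gamma$ be a lattice with basis $a_1,\dots,a_d$, let $\widetilde\Gamma$ be the dual lattice, and let $\T=\R^d/\Gamma$. For a function $f(\theta)$ on $\T$, its mean is denoted by $\langle f\rangle$, and $f^\e(x)=f(x/\e)$. Let $g(\theta)$ be a real symmetric matrix on $\T$, bounded and uniformly positive definite. From now on, $\cA_\e$ is the operator in $L_2(\cO)$ associated with the form $\int g^\e\nabla u\cdot\nabla\overline u$ on $H^1(\cO)$.

\hd{1.2. The cell problem.}
For $\xi\in\R^d$, let $\chi_\xi=\chi\cdot\xi$ be the periodic solution of
$$
\operatorname{div}g(\xi+\nabla\chi_\xi)=0,\qquad\langle\chi_\xi\rangle=0.
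$$
Define the matrix $\wg(\theta)$ by $\wg\xi=g(\xi+\nabla\chi_\xi)$. The effective matrix is $g^0=\langle\wg\rangle$, and $\cA^0$ is the operator $-\operatorname{div}g^0\nabla$ with the Neumann condition.

\hd{1.3. The results.}

\hd{Theorem 1.1.} \textit{Let $d\ge2$, and let $\nabla\chi\in L_\infty$; this holds, for instance, if $g$ is H\"older continuous. Then there exist $\delta,\e_0,T,C>0$ with the following property. For $0<\e\le\e_0$, inequality $(0.2)$ holds for every solution of $(0.1)$ with $u(0),\partial_tu(0)\in\mathfrak H_\e(\delta\e^{-3/2})$.}

\smallskip
A converse statement requires a condition that excludes, in particular, constant matrices.

\hd{Condition 1.2.} \textit{The matrix $g$ is of class $C^\infty$, and $g(-\theta)=g(\theta)$. For all nonzero $\nu,\xi\in\R^d$, the function $\nu\cdot\wg(\theta)\xi$ is not identically zero.}

\hd{Theorem 1.3.} \textit{Let $d\ge3$, and let Condition $1.2$ hold. Fix $\alpha>3/2$, $T>0$, and $l>0$. Then for every sufficiently small $\e$ there is a solution of $(0.1)$ with $u(0),\partial_tu(0)\in\mathfrak H_\e(\e^{-\alpha})$ such that}
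$$
\cE[u]=1,\qquad\int_0^T\|\partial_tu(t)\|^2_{L_2(\omega)}\,dt\le\e^l.
$$

\hd{Remark 1.4.} Condition 1.2 holds on an open dense set of smooth even matrices. Indeed, it holds whenever the Gram determinant of the $d^2$ entries of $\wg$ in $L_2(\T)$ is nonzero. This determinant is continuous in $g$ and analytic along segments, so one example suffices. After a linear change of variables, $\Gamma=(2\pi\mathbb Z)^d$. Take
$$
g=\mathbf 1+t\sum_{i,j}(e_i\otimes e_j+e_j\otimes e_i)\cos(m_{ij}\cdot\theta).
$$
Here the vectors $m_{ij}\in\mathbb Z^d\setminus\{0\}$ have distinct lengths, $m_{ij}\perp e_i$, and $m_{ij}\parallel e_j$ if $j\ne i$. By the cell problem, the coefficient of $\cos(m_{ij}\cdot\theta)$ in $\wg$ is $t(1+\delta_{ij})e_i\otimes e_j+O(t^2)$. For small $t\ne0$ these coefficients span all matrices, so the determinant is nonzero.

\section*{\S 2. Auxiliary results}

The substitution $x=(g^0)^{1/2}x'$ preserves all our assumptions and assertions. So we assume from now on that $g^0=\mathbf 1$.

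\hd{2.1. Approximation of the resolvent.}
The columns of $\wg-\mathbf 1$ are bounded, solenoidal, and of mean zero. Hence
$$
\wg_{ij}-\delta_{ij}=\sum_l\partial_l\Psi_{lij},\qquad\Psi_{lij}=-\Psi_{ilj}\in L_\infty(\T). \eqno(2.1)
$$
One may take $\Psi_{lij}=\partial_lM_{ij}-\partial_iM_{lj}$, where $\Delta M_{ij}=\wg_{ij}-\delta_{ij}$.

Let $B_\e$ be the set of points of $\cO$ within distance $\e$ of $\partial\cO$. Estimate (2.3) below is the Neumann version, with a spectral parameter, of the result of [Su1]; see [Su2]. We include the short proof because we also need the weighted bound (2.4).

\hd{Lemma 2.1.} \textit{Let $1\le k\le\e^{-1}$ and $\|G\|\le3k^2$. Put}
$$
u=(\cA_\e+k^2)^{-1}G,\quad v=(\cA^0+k^2)^{-1}G,\quad \rho=u-v-\e\chi^\e\cdot\nabla v.
$$
\textit{Then}
$$
\|v\|_{H^j(\cO)}\lesssim k^j\quad(j=0,1,2),\qquad\int_{B_\e}|\nabla v|^2\lesssim\e k^3, \eqno(2.2)
$$
$$
\|\rho\|+\|u-v\|\lesssim\e k. \eqno(2.3)
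$$
\textit{For every smooth $\psi>0$ with $|\nabla\psi|\le k\psi$,}
$$
\int\psi|\nabla\rho|^2\lesssim\e^2k^4\max\psi+\int_{B_\e}\psi|\nabla v|^2. \eqno(2.4)
$$

\hd{Proof.} Estimates (2.2) follow from elliptic regularity and the trace inequality $\int_{B_\e}|w|^2\lesssim\e\|w\|\,\|w\|_{H^1}$.

Let $b$ be the form of $\cA_\e+k^2$, and let $v_\e=v+\e\chi^\e\cdot\nabla v$. We have
$$
g^\e\nabla v_\e-\nabla v=(\wg^\e-\mathbf 1)\nabla v+\e g^\e(\nabla^2v)\chi^\e.
$$
Take $\zeta\in C_0^\infty(\cO)$ with $0\le\zeta\le1$, $\zeta=1$ outside $B_\e$, and $|\nabla\zeta|\lesssim\e^{-1}$. The field with components $\sum_{l,j}\partial_l(\e\Psi^\e_{lij}\zeta\partial_jv)$ is solenoidal and compactly supported, so it is orthogonal to gradients. Subtracting it, we obtain
$$
b[\rho,\varphi]=(H,\nabla\varphi)-\e k^2(\chi^\e\cdot\nabla v,\varphi),\qquad\varphi\in H^1(\cO), \eqno(2.5)
$$
where $|H|\lesssim\e|\nabla^2v|+1_{B_\e}|\nabla v|$. In particular, $b[\rho,\rho]\lesssim\e k^3$.

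If $\rho\ne0$, let $u',v',v'_\e,\rho'$ correspond to $G'=k^2\rho/\|\rho\|$. Then
$$
k^2\|\rho\|=b[\rho,u']=b[\rho,\rho']+b[\rho,v_\e'].
$$
The first term is $O(\e k^3)$ by the Cauchy inequality. So is the second, by (2.5), the bound $|\nabla v'_\e|\lesssim|\nabla v'|+\e|\nabla^2v'|$, and (2.2) for both $v$ and $v'$. This proves (2.3). To get (2.4), put $\varphi=\psi\rho$ in (2.5) and use (2.3). $\ \bullet$

\hd{2.2. A Diophantine geodesic.}
For a unit vector $\nu$ we write $m_\nu=m-(m\cdot\nu)\nu$.

\hd{Lemma 2.2.} \textit{Let $d\ge3$ and $T>0$. There exist $c>0$ and a unit speed geodesic $\gamma$ of $\Sigma$ such that $\nu(t)=n(\gamma(t))$ satisfies}
$$
|m_{\nu(t)}|\ge c|m|^{-d},\qquad m\in\widetilde\Gamma\setminus\{0\},\quad0\le t\le T. \eqno(2.6)
$$

\hd{Proof.} The Gauss map of $\Sigma$ is a diffeomorphism. So, for a given $m$, the inequality can fail only in two balls of $\Sigma$ of radius $s=O(c|m|^{-d-1})$. A geodesic that meets a ball of radius $s$ during $[0,T]$ lies in the doubled ball at one of the times $js$, $0\le j\le T/s$. The Liouville measure is invariant, so such geodesics have measure at most $C_Ts^{d-2}$. The sum over $m$ converges and tends to zero with $c$. $\ \bullet$

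\hd{2.3. The problem in a half-space.}
In this subsection Condition 1.2 is assumed, and $\nu=\nu(t)$, $\xi=\xi(t)=\gamma'(t)$ are given by Lemma 2.2. Let $\cS_+$ be the space of smooth functions of $(z,\theta)\in[0,\infty)\times\T$ that decay rapidly with all derivatives. Put $\cD=\nabla_\theta+\nu\partial_z$. The next lemma is a variant of results of [GM, ShZ].

\hd{Lemma 2.3.} \textit{For $F\in\cS_+$ and $G\in C^\infty(\T)$ there is a unique pair $(W,c)\in\cS_+\times\mathbb C$ such that}
$$
-\cD\cdot g\cD W=F,\qquad\nu\cdot g\cD W|_{z=0}=G+c. \eqno(2.7)
$$
\textit{If $F$ and $G$ depend smoothly on $t\in[0,T]$, then so do $W$ and $c$.}

\hd{Proof.} If $F=0$ and $G=0$, integration gives $c=0$. Then $\cD W=0$ by the energy identity, and $W=0$ by decay. This proves uniqueness.

For existence, we first find a field $H\in\cS_+^d$ with $-\cD\cdot H=F$ and $\nu\cdot H|_{z=0}=G+c$. Let
$$
H_1=\nu\int_0^\infty F(z+s,\theta+s\nu)\,ds,
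$$
and choose $c$ so that $G_1=G+c-\nu\cdot H_1|_{z=0}$ has mean zero. By (2.6), $G_1=\operatorname{div}_\theta\Xi$ for a smooth field $\Xi\perp\nu$. We can take
$$
H=H_1+\nu\operatorname{div}_\theta(e^{-z}\Xi)-(\nu\cdot\cD)(e^{-z}\Xi).
$$

Let $\mathfrak G$ be the closure of $\cD\cS_+$ in $L_2$. The Lax--Milgram lemma gives $Z\in\mathfrak G$ with $gZ-H\perp\mathfrak G$. Since $\mathfrak G$ is invariant under shifts in $\theta$, all $\theta$-derivatives of $Z$ lie in $L_2$. The relations $\cD_iZ_j=\cD_jZ_i$ and $\cD\cdot(gZ-H)=0$ express $\partial_zZ$ through $Z$, $\nabla_\theta Z$, and $F$. Hence all derivatives of $Z$ lie in $L_2$.

For $m\ne0$ put $\widehat W_m=-i|m_\nu|^{-2}m_\nu\cdot\widehat Z_m$, where the hats denote Fourier coefficients. Let $\widehat W_0$ be a primitive of $\nu\cdot\widehat Z_0$. By (2.6) this defines a smooth function $W$, and
$$
\|W(z)-\widehat W_0(z)\|_{L_2(\T)}\le C\|Z(z)\|_{H^d(\T)}.
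$$
Since $Z\in\mathfrak G$, we have $\cD W=Z$, and (2.7) holds.

It remains to prove decay. The mean flux $\langle\nu\cdot(gZ-H)\rangle$ does not depend on $z$, so it vanishes. Let $I(z)=\int_z^\infty\langle|Z|^2\rangle$. Green's formula on $(z,\infty)\times\T$ and interpolation give, for every $\epsilon\in(0,1)$,
$$
\begin{aligned}
I(z)&\le C\|Z(z)\|_{L_2(\T)}\|Z(z)\|_{H^d(\T)}+O(z^{-\infty})\\
&\le C_\epsilon\|Z(z)\|_{L_2(\T)}^{2-\epsilon}+O(z^{-\infty}).
\end{aligned}
$$
Suppose that $I(z)=O(z^{-a})$ with $a\ge0$. Then $\langle|Z(z')|^2\rangle=O(z^{-a-1})$ at some point $z'\in[z,2z]$. For small $\epsilon$ this yields $I(2z)\le I(z')=O(z^{-a-1/2})$. Thus $I$ decays rapidly. By interpolation $Z\in\cS_+^d$, and $W\in\cS_+$ if we normalize $\widehat W_0(\infty)=0$.

All these bounds are uniform in $t$ and on bounded sets of data. The difference quotients of $(W,c)$ in $t$ solve problems of the same form, so smoothness in $t$ follows by induction. $\ \bullet$

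\smallskip
Let $W_1$ be the solution of (2.7) with $F=0$ and $G=-\nu\cdot\wg\xi$. It is real, and $c=0$ because $\langle G\rangle=-\nu\cdot\xi=0$. Put
$$
\beta(t)=\int_0^\infty\langle g\cD W_1\cdot\cD W_1\rangle\,dz.
$$

\hd{Lemma 2.4.} \textit{The function $\beta$ is smooth and positive on $[0,T]$, and}
$$
\int_0^\infty\langle\xi\cdot g\cD W_1\rangle\,dz=-\beta. \eqno(2.8)
$$

\hd{Proof.} By Condition 1.2 we have $G\not\equiv0$, so $\beta>0$. Green's formula gives $\beta=\langle W_1\,\nu\cdot\wg\xi\rangle|_{z=0}$, and also
$$
\int_0^\infty\langle\wg\xi\cdot\cD W_1\rangle\,dz=-\beta,\qquad
\int_0^\infty\langle\nabla\chi_\xi\cdot g\cD W_1\rangle\,dz=\langle\chi_\xi\,\nu\cdot\wg\xi\rangle.
$$
The last mean is zero, since $\chi_\xi$ is odd and $\wg$ is even. As $g\xi=\wg\xi-g\nabla\chi_\xi$, we obtain (2.8). $\ \bullet$

\section*{\S 3. Proof of Theorem 1.1}

\hd{3.1. The resolvent estimate.} Most of the work goes into the following statement.

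\hd{Proposition 3.1.} \textit{There exist $\delta_1,k_0,C>0$ such that, for $k_0\le k\le\delta_1\e^{-3/4}$ and $u\in\operatorname{Dom}\cA_\e$,}
$$
\|u\|\le C\left((1+k)^{-1}\|(\cA_\e-k^2)u\|+\|u\|_{L_2(\omega)}\right). \eqno(3.1)
$$

The proof occupies Subsections 3.1--3.4. Put $f=(\cA_\e-k^2)u$ and $\mu=\e k^{4/3}$. We may assume that $\mu\le1$, $\|u\|=1$, and $\|f\|\le k$. Then $\|\nabla u\|\lesssim k$. Define $v$ and $\rho$ as in Lemma 2.1, with $G=2k^2u+f$. By (2.3),
$$
-\Delta v=k^2v+F,\qquad F=2k^2(u-v)+f,\qquad\|F\|\lesssim k^{5/3}. \eqno(3.2)
$$

Let $M\ge1$ be a number to be fixed later. \textit{The implicit constants below do not depend on $M$.} We take $k_0$ so large that $\ell=Mk^{-2/3}$ and $\e$ are small, and put
$$
\phi=r+1-e^{-r/\ell},\qquad\psi=\partial_r\phi=1+\ell^{-1}e^{-r/\ell}.
$$
Then $1\le\psi\le2\ell^{-1}\le2k^{2/3}$ and $|\partial_r^j\psi|\le\ell^{-j}\psi$. At any fixed positive distance from $K$ we have $\psi\lesssim1$. We write $\|w\|_\psi=\|\psi^{1/2}w\|$, so that $\|w\|_\psi\lesssim k^{1/3}\|w\|$, and
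$$
q=n\cdot\nabla v,\qquad Q=\|q\|_\psi,\qquad P=k+Q.
$$
Fix $\eta\in C_0^\infty(\cO_0)$, $0\le\eta\le1$, equal to $1$ near the compact set $\cO_0\setminus\omega$. Finally, let $L=\max|a_j|$ and $S=\{x\in\cO:\ r<6L\e\}$.

\hd{Lemma 3.2.} \textit{We have}
$$
\int_S\psi\left(|\nabla u|^2+|\nabla v|^2+k^2|u|^2\right)+\|\nabla\rho\|_\psi^2+\e^2\|\nabla^2v\|_\psi^2\lesssim\mu P^2, \eqno(3.3)
$$
$$
\e^2\int_{r>L\e}\psi\,(k^2+r^{-2})|\nabla v|^2\lesssim\mu P^2. \eqno(3.4)
$$

\hd{Proof.} The function $q$ vanishes on $\Sigma$ and satisfies
$$
-\Delta q=k^2q+n\cdot\nabla F+O(|\nabla v|+|\nabla^2v|).
$$
Testing with $\eta^2\psi q\in H^1_0(\cO)$, we get
$$
\|\eta\nabla q\|_\psi^2\lesssim k^2Q^2+\|F\|_\psi^2+k^{7/3}Q\lesssim k^2P^2.
$$
Fix $r_0>0$ such that $\eta=1$ for $r\le r_0$. For $0\le s\le r_0$ let
$$
\Theta(s)=\int_\Sigma\left(\psi|\nabla v|^2+k^2\psi|v|^2\right)(y+sn(y))\,dS(y).
$$
We use the inequality $\sup\Theta\le r_0^{-1}\int\Theta\,ds+\int|\Theta'|\,ds$ and the identity $\partial_r\nabla v=\nabla q-(\nabla^2r)\nabla v$. They give
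$$
\sup\Theta\lesssim k^{10/3}+\|\nabla v\|_\psi\|\eta\nabla q\|_\psi+k^2\|v\|_\psi Q\lesssim k^{4/3}P^2.
$$
Thus $\e\sup\Theta\lesssim\mu P^2$. In addition,
$$
\e^2\|\nabla^2v\|_\psi^2+\e^2k^2\|\nabla v\|_\psi^2+k^2\|u-v\|_\psi^2\lesssim\e^2k^{14/3}=\mu^2k^2.
$$
These two bounds imply (3.4) and the estimates for $\nabla v$, $u$, and $\nabla^2v$ in (3.3). The estimate for $\nabla\rho$ now follows from (2.4); the outer part of $B_\e$ contributes only $O(\e k^3)=O(\mu k^2)$. Finally, $|\nabla u|\lesssim|\nabla v|+\e|\nabla^2v|+|\nabla\rho|$. $\ \bullet$

\hd{3.2. Differences along the periods.}
Write $n=\sum n_ja_j$. On the set $U=\{x\in\cO:\operatorname{dist}(x,\partial\cO)>L\e\}$ define
$$
w_j^\pm(x)=\pm\e^{-1}\left(u(x\pm\e a_j)-u(x)\right),\qquad w^\pm=\sum_jn_jw_j^\pm.
$$
The shifts leave $\chi^\e$ unchanged and alter $\psi$ by a bounded factor. So the decomposition $u=v+\e\chi^\e\cdot\nabla v+\rho$ and (3.3) give
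$$
\int_U\psi|w_j^\pm-a_j\cdot\nabla v|^2\lesssim\mu P^2,\qquad\int_U\psi|w^\pm|^2\lesssim P^2. \eqno(3.5)
$$
Also, $\|w_j^\pm\|_{L_2(U)}\lesssim\|\nabla u\|\lesssim k$.

\hd{Lemma 3.3.} \textit{Let $\zeta_0=\min\{1,k(r-2L\e)_+\}$ and $\zeta=\eta\zeta_0$. Then}
$$
\|\zeta\nabla w_j^\pm\|\lesssim k^2,\qquad\|\zeta\nabla w^\pm\|_\psi\lesssim kP. \eqno(3.6)
$$

\hd{Proof.} We drop the sign $\pm$ and put $\cL[u,\varphi]=g^\e\nabla u\cdot\nabla\overline\varphi-k^2u\overline\varphi$. By periodicity, $w_j$ solves the same equation as $u$, with $f$ replaced by its difference quotient. Hence
$$
\Bigl|\int\cL[w_j,\varphi]\Bigr|\lesssim\|f\|\,\|\nabla\varphi\|\le k\|\nabla\varphi\|
$$
for $\varphi$ supported in $U$. Since $|\nabla\zeta|\lesssim k$, the choice $\varphi=\zeta^2w_j$ gives the first estimate.

Next, let $\Xi=\zeta^2\psi w$ and $Z=\|\zeta\nabla w\|_\psi$. By (3.5), $\|\Xi\|_{H^1}\lesssim k^{1/3}(Z+kP)$. Take $\varphi=n_j\Xi$ and sum over $j$. Using $\sum n_j\nabla w_j=\nabla w-\sum w_j\nabla n_j$ and the first estimate, we get
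$$
\Bigl|\int g^\e\nabla w\cdot\nabla\overline\Xi\Bigr|\lesssim k^2P^2+k\|\Xi\|_{H^1}+k^2\|\zeta\psi w\|\lesssim k^2P^2+kPZ.
$$
The left-hand side is at least $cZ^2-CkPZ$. Therefore $Z\lesssim kP$. $\ \bullet$

\hd{3.3. The multiplier identity.}
Put $X_j=\eta^2\phi n_j$ and $m=\operatorname{div}(\eta^2\phi n)=\sum a_j\cdot\nabla X_j$. Then
$$
\begin{aligned}
&\nabla X_j=\eta^2\psi n_j\,n+Y_j,\qquad|Y_j|\lesssim\eta,\qquad|\nabla Y_j|\lesssim\psi,\\
&\nabla m=\eta^2(\partial_r\psi)\,n+O(\psi),\qquad|\nabla^im|\lesssim k^{2i/3}\psi\quad(i=0,1,2).
\end{aligned}
\eqno(3.7)
$$

\hd{Lemma 3.4.} \textit{Let $W^0=2\sum_j(a_j\cdot\nabla v)\nabla X_j+v\nabla m$. Then}
$$
\Bigl|\re\int\overline{W^0}\cdot\nabla v\Bigr|\lesssim k\|f\|+\mu^{1/2}P^2. \eqno(3.8)
$$

\hd{Proof.} Let $\vartheta$ be a smooth function of $r/\e$, equal to $0$ for $r\le4L\e$ and to $1$ for $r\ge5L\e$. Put
$$
X_j^+=\vartheta X_j,\qquad X_j^-(x)=X_j^+(x-\e a_j),\qquad m_\e=\e^{-1}\sum_j(X_j^+-X_j^-).
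$$
With $u_j=u(\cdot+\e a_j)$, a shift of the variable gives
$$
\sum_{j,\pm}\re\int X_j^\pm\cL[u,w_j^\pm]=\frac1\e\sum_j\re\int X_j^+\cL[u_j+u,u_j-u]=-\int m_\e\cL[u,u].
$$
Test the equation for $u$ with $\sum_{j,\pm}X_j^\pm w_j^\pm+mu$. This function has norm $O(k)$, so
$$
\re\int\Bigl(\sum_{j,\pm}\overline{w_j^\pm}\,\nabla X_j^\pm+\overline u\,\nabla m\Bigr)\cdot g^\e\nabla u+\int(m-m_\e)\cL[u,u]=O(k\|f\|).
$$
We have $\e|\nabla^2X_j|\lesssim\mu$, and $\phi\lesssim\e\psi$ for $r\le7L\e$. Consequently,
$$
|\nabla X_j^\pm-\vartheta\nabla X_j|+|m-m_\e|\lesssim\mu+\psi1_S.
$$
Together with (3.3) and (3.5), this yields
$$
\re\int\vartheta\,\overline W\cdot g^\e\nabla u=O(k\|f\|+\mu P^2), \eqno(3.9)
$$
where
$$
W=\sum_{j,\pm}w_j^\pm\nabla X_j+u\nabla m=\eta^2\psi(w^++w^-)n+\sum_{j,\pm}w_j^\pm Y_j+u\nabla m.
$$
By (3.5)--(3.7),
$$
\|\psi^{-1/2}W\|_{L_2(U)}+\|\psi^{-1/2}W^0\|\lesssim P,\qquad\|\zeta_0\psi^{-1/2}\nabla W\|\lesssim kP. \eqno(3.10)
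$$

Now we substitute in (3.9) the expansion
$$
g^\e\nabla u=\nabla v+(\wg^\e-\mathbf 1)\nabla v+g^\e\left(\nabla\rho+\e(\nabla^2v)\chi^\e\right).
$$
By (3.3) and (3.10), the third term contributes $O(\mu^{1/2}P^2)$.

For the second term we use (2.1) and integrate by parts. Its contribution is bounded by a multiple of
$$
\e\int|\vartheta|\,|\nabla W||\nabla v|+\int_{S\cap U}|W||\nabla v|+\e\int_U|W||\nabla^2v|.
$$
On the support of $\vartheta$ we have $k/\zeta_0\lesssim k+r^{-1}$. So this sum is $O(\mu^{1/2}P^2)$, by (3.3), (3.4), and (3.10).

In the first term we replace $\vartheta W$ by $W^0$. Since $|\nabla X_j\cdot\nabla v|\lesssim\psi|q|+|\nabla v|$, the error is bounded by a multiple of
$$
\sum_{j,\pm}\int_U|w_j^\pm-a_j\cdot\nabla v|\,(\psi|q|+|\nabla v|)+k^{4/3}\|u-v\|\,\|\nabla v\|+\int_S|W^0||\nabla v|.
$$
This is again $O(\mu^{1/2}P^2)$, by (3.5), (2.3), (3.3), and (3.10). $\ \bullet$

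\hd{3.4. End of the proof of Proposition 3.1.} Put
$$
\mathcal R=k\|f\|+k^2\|u\|_{L_2(\omega)}+\mu^{1/2}P^2+k^{5/3},\qquad I=Q^2+\int\phi|\nabla v|^2.
$$
Take a smooth function $\eta_1$ equal to $1$ where $\eta\ne1$ and to $0$ on $\cO\setminus\omega$. Integrating $\int\eta_1^2|\nabla v|^2$ by parts, we get
$$
\int_{\eta\ne1}|\nabla v|^2\lesssim\|v\|_{H^2}\|v\|_{L_2(\omega)}\lesssim\mathcal R.
$$
Moreover, $\int\psi|v||\nabla v|\lesssim k^{5/3}$. Hence, by (3.7),
$$
\re\int\overline{W^0}\cdot\nabla v=2Q^2+2\int\phi\,(\nabla^2r)\nabla v\cdot\nabla\overline v+\re\int(\partial_r\psi)\,\overline vq+O(\mathcal R).
$$
By (1.1) and the bound $\phi\lesssim\psi$, the sum of the first two terms is at least $cI$. The third is at most $\ell^{-1}\|v\|_\psi Q\lesssim M^{-3/2}kQ$ in absolute value. So (3.8) implies
$$
I\lesssim M^{-3}k^2+\mathcal R. \eqno(3.11)
$$

We now bound $I$ from below. Testing (3.2) with $\phi v$ gives $k^2\int\phi|v|^2\lesssim I+k^{5/3}$. Let $s=k^{-2/3}$. Integration along the normals yields
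$$
\int_{r<s}|v|^2\lesssim\int_{s<r<2s}|v|^2+s^2\int_{r<2s}|q|^2.
$$
We have $\phi\ge(2M)^{-1}$ for $r\ge s$, and $\psi\ge e^{-2}(Ms)^{-1}$ for $r\le2s$. Since $k^2s^3=1$, it follows that $k^2\|v\|^2\lesssim M(I+k^{5/3})$. For large $k_0$ we have $\|v\|\ge1/2$, by (2.3). Combining this with (3.11), we obtain
$$
P^2\lesssim M^{-2}k^2+M\left(k\|f\|+k^2\|u\|_{L_2(\omega)}+\mu^{1/2}P^2+k^{5/3}\right).
$$
Recall that $k\le P$ and $\mu\le\delta_1^{4/3}$. We first choose $M$ large, and then $\delta_1$ small and $k_0$ large. The terms without $f$ and $\|u\|_{L_2(\omega)}$ are then absorbed, and (3.1) follows. $\ \bullet$

\hd{3.5. Completion of the proof of Theorem 1.1.}
For small $\e$, estimate (3.1) also holds for $0\le k\le k_0$. Otherwise there are $\e_j\to0$, $k_j\to k$, and $u_j$ with $\|u_j\|=1$ such that $(\cA_{\e_j}-k_j^2)u_j\to0$ in $L_2(\cO)$ and $u_j\to0$ in $L_2(\omega)$. The $u_j$ are bounded in $H^1$, so a subsequence converges in $L_2$. By (2.3) with spectral parameter $1$, the limit is an eigenfunction of $\cA^0$. It is analytic in the connected set $\cO$ and vanishes on $\omega$, which is impossible.

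Put $\delta=\delta_1^2/4$. On $\mathfrak H_\e(\delta\e^{-3/2})$, estimate (3.1) holds for $k>\delta_1\e^{-3/4}$ as well, by the spectral theorem. So on this subspace it holds for all $k\ge0$.

Let $u$ be a solution as in the theorem. Then $\partial_tu=e^{itB}y_++e^{-itB}y_-$, where $B=\cA_\e^{1/2}$ and $2y_\pm=\partial_tu(0)\pm iBu(0)$. Fix a real nonzero $\zeta\in C_0^\infty(0,1)$, and let $y(\tau)$ be the Fourier transform of $\zeta(t/T)\partial_tu(t)$. For real $\lambda$ and $\tau$,
$$
(1+|\tau|)^{-1}|\lambda^2-\tau^2|\le|\lambda-\tau|\,(2+|\lambda-\tau|).
$$
Expanding in eigenfunctions, we find for $T\ge1$ that
$$
\int_\R(1+|\tau|)^{-2}\|(\cA_\e-\tau^2)y(\tau)\|^2\,d\tau\lesssim T^{-1}\cE[u].
$$
By the Poincar\'e inequality, the nonzero eigenvalues of $B$ are bounded away from zero uniformly in $\e$. So the same expansion gives $\int_\R\|y(\tau)\|^2d\tau\ge cT\cE[u]$ for large $T$. Apply (3.1) to $y(\tau)$ with $k=|\tau|$, square, and integrate. By the Plancherel theorem,
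$$
T\cE[u]\lesssim T^{-1}\cE[u]+\int_0^T\|\partial_tu\|_{L_2(\omega)}^2\,dt.
$$
For large $T$ this is (0.2). $\ \bullet$

\section*{\S 4. Proof of Theorem 1.3}

\hd{4.1. Scales and coordinates.}
Fix an integer $N\ge2$ with $(6N+3)/(4N+1)\le\alpha$. Define $h$ by $\e=h^{8N+2}$, and put
$$
\begin{aligned}
&k=h^{-6N-2},\qquad\varkappa=\e k=h^{2N},\qquad\sigma=\e k^2=h^{-4N-2},\\
&\tau=k^{-1/2}=h^{3N+1},\qquad\lambda=\tau^2\varkappa^{-2}=h^{2N+2}.
\end{aligned}
$$
Note that $\sigma^{-1}=h^2\varkappa^2=O(\tau)$, $\e=O(\tau)$, and $\tau=O(\lambda h)$.

Let $\gamma$, $\nu$, $\xi$, $W_1$, $\beta$ be as in Subsections 2.2 and 2.3. Let $y=(y_1,y')$ be Fermi coordinates on $\Sigma$ along $\gamma$, so that $\gamma(t)=(t,0)$. At time $t$ they are used only near $(t,0)$; self-intersections of $\gamma$ are therefore harmless. In the coordinates $(y,r)$,
$$
\begin{aligned}
\nabla_x&=n\partial_r+\sum e^a\partial_{y_a},\qquad e^a\perp n,\qquad e^1|_{\gamma(t)}=\xi(t),\\
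\Delta&=\partial_r^2+\sum G^{ab}\partial_{y_a}\partial_{y_b}+b^0\partial_r+\sum b^a\partial_{y_a},\\
G^{ab}&=\delta^{ab}+O(|y'|^2+r),\qquad b^a=O(|y'|+r)\quad(1\le a,b\le d-1).
\end{aligned}
\eqno(4.1)
$$
We write the volume element as $\varrho\,dy\,dr$.

We treat $\theta=x/\e$ as an independent variable and put
$$
\nabla_\e=\nabla_x+\e^{-1}\nabla_\theta,\qquad\Box=\partial_t^2-\nabla_\e\cdot g\nabla_\e,\qquad\cN=n\cdot g\nabla_\e|_{r=0}.
$$
The solution is sought as $e^{i\Phi}$ times the sum of an outer and an inner profile. The outer profile depends on $(t,Y,s,\theta)$ and the inner one on $(t,Y,z,\theta)$, where
$$
Y=\tau^{-1}(y_1-t,y'),\quad s=\sigma r,\quad z=r/\e,\quad\Phi=k(y_1-t)+k\varkappa^2\int_0^tp\,dt'.
$$
Here $p=\sum_{j=0}^{3N}h^jp_j(t)$, with smooth complex $p_j$ to be chosen. On profiles, the derivatives act as follows:
$$
\begin{aligned}
&k^{-1}\partial_t\mapsto-i+i\varkappa^2p-\tau\partial_{Y_1}+\tau^2\partial_t,\qquad k^{-1}\partial_{y_a}\mapsto i\delta_{a1}+\tau\partial_{Y_a},\\
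&k^{-1}\partial_r\mapsto\varkappa\partial_s\ \ \text{(outer)},\qquad\e\partial_r\mapsto\partial_z\ \ \text{(inner)}.
\end{aligned}
\eqno(4.2)
$$
Smooth functions of $x$ are replaced by their Taylor series at $\gamma(t)$. All operators thus become formal series in $h$. In Subsections 4.1--4.3, $O(h^j)$ denotes a formal series divisible by $h^j$.

Let $\cS_T$ be the space of smooth functions of $t\in[0,T]$ with values in the Schwartz space of the variable $Y$. Let $\mathcal V$ be the linear span of the functions $a\,s^je^{-\beta(t)s}$ with $a\in\cS_T$. Let $\mathcal W$ be the linear span of the products $aW$ with $a\in\cS_T$ and $W\in C^\infty([0,T];\cS_+)$.

We call an operator \textit{frozen} if it involves none of $Y$, $\partial_Y$, $\partial_t$. A frozen operator commutes with multiplication by functions of $(t,Y)$. The solution operator of Lemma 2.3 is an example. Let $\mathfrak F$ be the class of operator power series in $h$ that are frozen modulo $O(\tau)$. It is closed under sums, products, and Neumann series. It contains the operators (4.2) and multiplication by smooth functions of $x$ and $\theta$.

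\hd{4.2. Reduction to an effective problem.}
Let $E(\zeta)$ and $\varphi(\theta,\zeta)$ be the lowest Bloch eigenvalue and eigenfunction:
$$
-(\nabla_\theta+i\zeta)\cdot g(\nabla_\theta+i\zeta)\varphi=E\varphi,\qquad\langle\varphi\rangle=1.
$$
The eigenvalue is simple for small $\zeta$, so $E$ and $\varphi$ are analytic there, and $\varphi=1+i\chi\cdot\zeta+\dots$; cf. [BSu]. Since $g$ is even, $E$ is even and $\varphi(-\theta,-\zeta)=\varphi(\theta,\zeta)$. Therefore
$$
E(\zeta)=|\zeta|^2+E_4(\zeta)+O(|\zeta|^6),\qquad\langle g(\nabla_\theta+i\zeta)\varphi\rangle=i\zeta+O(|\zeta|^3), \eqno(4.3)
$$
where $E_4$ is a quartic form.

On outer profiles, $\e\mathbf D=\varkappa\,k^{-1}\mathbf D$, and $k^{-1}\mathbf D=\xi+O(h)$ belongs to $\mathfrak F$. So the Taylor series of $\varphi$ defines an operator $\cJ=\varphi(\theta,\e\mathbf D)\in\mathfrak F$. For $V\in\mathcal V[[h]]$ we have
$$
\Box\cJ V=\sigma^2\cJ\cP V,\qquad\cP=\sigma^{-2}\left(\partial_t^2+\e^{-2}E(\e\mathbf D)\right). \eqno(4.4)
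$$

\hd{Lemma 4.1.} \textit{We have $\cP=\cP^*+\lambda\mathcal H+O(\tau)$, where $\cP^*$ is frozen,}
$$
\cP^*=-\partial_s^2+2p+E_4(\xi)+O(h),\qquad\mathcal H=-2i\partial_t-\Delta_{Y'}+R(t,Y'),
$$
\textit{and $R$ is a real quadratic form in $Y'$, smooth in $t$.}

\hd{Proof.} By (4.2), the operator $\sigma^{-2}(\partial_t^2-\partial_{y_1}^2)$ becomes
$$
(-2i+i\varkappa^2p+O(\tau))(ip+\lambda\partial_t)=2p-\varkappa^2p^2-2i\lambda\partial_t+O(\tau).
$$
The operator $\sigma^{-2}(\partial_r^2+\Delta_{y'})$ becomes $\partial_s^2+\lambda\Delta_{Y'}$. Write $G^{ab}-\delta^{ab}=c^{ab}(y)+r\,d^{ab}(y,r)$. The terms with $c^{ab}=O(|y'|^2)$ contribute $\lambda R+O(\tau)$. Since $\varkappa^{-2}r=h^2s$, the terms with $d^{ab}$ contribute an element of $h^2\mathfrak F$. The first order terms in (4.1) contribute $O(\tau)$. Finally, the homogeneous parts $E_j$, $j\ge4$, of $E$ give
$$
\sum_{j\ge4}\varkappa^{j-4}E_j(k^{-1}\mathbf D)=E_4(\xi)+O(h),
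$$
which lies in $\mathfrak F$. $\ \bullet$

\hd{Lemma 4.2.} \textit{For every $V\in\mathcal V[[h]]$ there is a unique $W\in\mathcal W[[h]]$ such that $\Box W=0$ and}
$$
\cB V:=\sigma^{-1}\cN(\cJ V+\varkappa W)
$$
\textit{is independent of $\theta$. Moreover, $\cB=\cB^*+O(\tau)$, where $\cB^*$ is frozen and}
$$
\cB^*V=(\partial_s+\beta)V|_{s=0}+O(h).
$$

\hd{Proof.} The conditions on $W$ read
$$
\e^2\Box W=0,\qquad\e\cN W=-k^{-1}\cN\cJ V+c(t,Y).
$$
The three operators here belong to $\mathfrak F$. Their leading terms are $-\cD\cdot g\cD$, $\nu\cdot g\cD|_{z=0}$, and $k^{-1}\cN\cJ V=i(\nu\cdot\wg\xi)V|_{s=0}+O(h)$. So Lemma 2.3 determines $W$ and $c$ order by order. The map $V\mapsto W$ lies in $\mathfrak F$, and $W=iW_1V|_{s=0}+O(h)$.

The function $\cB V$ equals its mean in $\theta$. By (4.3) and the relation $\e\sigma=\varkappa^2$,
$$
\sigma^{-1}\langle\cN\cJ V\rangle=\partial_sV|_{s=0}+\varkappa\,\mathcal CV,\qquad\mathcal C\in\mathfrak F.
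$$
It remains to compute $\sigma^{-1}\varkappa\langle\cN W\rangle=k^{-1}\langle\cN W\rangle$. Let $F=\langle\e g\nabla_\e W\rangle$. Averaging the equation $\Box W=0$ gives $\operatorname{div}_xF=\e\partial_t^2\langle W\rangle$. We multiply by $\varrho$ and integrate in $r=\e z$:
$$
\varrho|_{r=0}\,k^{-1}\langle\cN W\rangle=\int_0^\infty\Bigl(\sum_ak^{-1}\partial_{y_a}(\varrho\,e^a\cdot F)-\varkappa\varrho\,(k^{-1}\partial_t)^2\langle W\rangle\Bigr)dz.
$$
The derivatives are understood as in (4.2). This formula shows that the map $V\mapsto k^{-1}\langle\cN W\rangle$ lies in $\mathfrak F$. By (2.8), its leading term is
$$
i^2\,V|_{s=0}\int_0^\infty\langle\xi\cdot g\cD W_1\rangle\,dz=\beta V|_{s=0}.\qquad\bullet
$$

\hd{4.3. The formal solution.}

\hd{Lemma 4.3.} \textit{The $p_j$ can be chosen so that the problem $\cP V=0$, $\cB V=0$ has a solution $V\in\mathcal V[[h]]$ of the form}
$$
V=a_0(t,Y)\beta^{1/2}e^{-\beta s}+O(h),\qquad\|a_0(t,\cdot)\|_{L_2(\R^{d-1})}=1.
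$$

\hd{Proof.} Let $L_0=-\partial_s^2+\beta^2$. It maps the space of polynomials in $s$ multiplied by $e^{-\beta s}$ onto itself. Hence, by integration by parts, the problem
$$
L_0V=F,\qquad(\partial_s+\beta)V|_{s=0}=G \eqno(4.5)
$$
is solvable in this space exactly when $\int_0^\infty Fe^{-\beta s}ds=G$. The solution with $V|_{s=0}=0$ depends smoothly on $t$.

We first solve the frozen problem. Put $V_0^*=\beta^{1/2}e^{-\beta s}$ and $2p_0=\beta^2-E_4(\xi)$. We look for $V^*=\sum_{j=0}^{3N}h^jV_j^*(t,s)$ with $\cP^*V^*=O(\tau)$ and $\cB^*V^*=O(\tau)$. Apart from the term $2p$, the function $p$ enters these operators only with the factor $\varkappa^2$. So at order $h^j$ we get problem (4.5) for $V^*_j$, in which $G$ and $F+2p_jV_0^*$ are already known. The solvability condition determines $p_j$.

Now put $V=aV^*+\lambda V'$, with $a=\sum h^ja_j\in\cS_T[[h]]$ and $V'=\sum h^jV_j'\in\mathcal V[[h]]$. Frozen operators commute with $a$, and $\tau=O(\lambda h)$. So Lemmas 4.1 and 4.2 give
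$$
\lambda^{-1}\cP V=L_0V'+\mathcal H(aV_0^*)+O(h),\qquad\lambda^{-1}\cB V=(\partial_s+\beta)V'|_{s=0}+O(h).
$$
Each $O(h)$ here is an operator series divisible by $h$, applied to $(a,V')$. At order $h^j$ we get problem (4.5) for $V_j'$. Since $\int_0^\infty(V_0^*)^2ds=1/2$ for all $t$, its solvability condition has the form $\mathcal Ha_j=b_j$. Here $b_j\in\cS_T$ is known from the previous steps, and $b_0=0$.

This is a Schr\"odinger equation with a real quadratic potential. Its propagator is unitary and preserves the Schwartz space. So all the $a_j$ can be found in $\cS_T$, starting from any $a_0(0,\cdot)$ of norm one. $\ \bullet$

\hd{4.4. Completion of the proof of Theorem 1.3.}
Take $V$ from Lemma 4.3 and the corresponding $W$ from Lemma 4.2. By (4.4), the formal series satisfy
$$
\Box\cJ V=0,\qquad\Box W=0,\qquad\cN(\cJ V+\varkappa W)=0.
$$
Truncate $\cJ V+\varkappa W$ at order $h^J$ and put $\theta=x/\e$. Multiply by $e^{i\Phi}$ and by a fixed cut-off function of $(y_1-t,y',r)$ equal to $1$ near the origin. We take its support so small that, for each $t$, it lies in a coordinate patch disjoint from $\omega$.

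By Taylor's formula and the rapid decay of the profiles, the errors in the equation and in the boundary condition are $O(h^{J-C_j})|e^{i\Phi}|$, together with their derivatives of order at most $j$. The numbers $C_j$ do not depend on $J$. Let $G(t,y)$ be the boundary error. We remove it by subtracting $rG/(n\cdot g^\e n)$, multiplied by a cut-off function of $r$. This correction obeys bounds of the same kind.

We obtain a smooth function $U$ with $U(t)\in\operatorname{Dom}\cA_\e$ and $U=0$ on $\omega$. Let $f=(\partial_t^2+\cA_\e)U$ and
$$
A(t)=|e^{i\Phi}|\,(\tau^{d-1}/\sigma)^{1/2};
$$
this factor depends only on $t$. Fix a large even $m$. If $J$ is large enough, then for small $h$, $0\le t\le T$, and $0\le j\le m+2$,
$$
\|\partial_t^jU\|\le Ck^jA(t),\qquad\|\partial_tU\|\ge ckA(t),\qquad\|\partial_t^jf\|\le Ch^mA(t). \eqno(4.6)
$$
The first two bounds follow from (4.2) and the leading term in Lemma 4.3.

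We have not shown that $p$ is real, and we do not need to. Let $e(t)^2=\|\partial_tU\|^2+\|\cA_\e^{1/2}U\|^2$. By (4.6), $|e'|\le\|f\|\le Ch^me$. Hence $e(t)\le2e(0)$ for small $h$, and
$$
\int_0^T\|f(t)\|\,dt\le Ch^me(0). \eqno(4.7)
$$

It remains to filter the data. Let
$$
\Lambda=(k/h)^2=\e^{-(6N+3)/(4N+1)}\le\e^{-\alpha},
$$
and let $\Pi$ be the orthogonal projection onto $\mathfrak H_\e(\Lambda)^\perp$. The equation for $U$ gives
$$
\|\Pi\partial_t^jU\|\le\Lambda^{-1}\left(\|\Pi\partial_t^{j+2}U\|+\|\partial_t^jf\|\right).
$$
Iterating $m/2$ times and using (4.6), we get $\|\Pi\partial_t^jU(0)\|\le Ch^mk^jA(0)$ for $j\le2$. Also,
$$
\|\cA_\e^{1/2}\Pi U\|^2\le\|\Pi U\|\left(\|\Pi\partial_t^2U\|+\|f\|\right).
$$
So the energy of $\Pi U$ at $t=0$ is at most $Ch^{2m}e(0)^2$.

Let $u$ solve (0.1) with the data $(I-\Pi)U(0)$ and $(I-\Pi)\partial_tU(0)$. These data belong to $\mathfrak H_\e(\e^{-\alpha})$, and $\cE[u]\ge e(0)^2/2$ for small $h$. By (4.7) and the energy inequality, $\|\partial_t(u-U)\|\le Ch^me(0)$ on $[0,T]$. Since $U=0$ on $\omega$,
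$$
\int_0^T\|\partial_tu\|^2_{L_2(\omega)}\,dt\le Ch^{2m}\cE[u].
$$
We choose $m>(4N+1)l$ and normalize $u$. $\ \bullet$

\end{document}
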